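\documentclass[pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tgt}{\psi_{\mathrm{tgt}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Determining the exact fidelity--duration trade-off for quantum control with optical tweezers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerically optimized atom transfers often show an infidelity that falls exponentially with the duration $T$. In the \textit{Bring Home Water} problem of \textit{Quantum Moves 2}, the best strategy found by players and algorithms gains about 117 decades per millisecond. Here we derive the law behind such fits. We prove that every control obeys $1-F\ge\exp(-\pi\Delta T/2\hbar-C\sqrt T)$ for large $T$, where $\Delta$ is the binding energy of the atom. We then prove that a single Gaussian tweezer with the bounds of the game attains the exponent $\pi\Delta/2\hbar$, provided the initial and target states are ground states of the full trap in the presence of an arbitrarily weak background. For the parameters of the game this exponent is about 192 decades per millisecond. The construction needs no seeds and is asymptotically optimal among all controls. Both results concern the high-fidelity limit.
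\end{abstract}

\maketitle

\section{Introduction}

Moving an atom between optical tweezers without heating it is a basic operation of neutral-atom quantum processors. Fast transfers are usually found by numerical search. A search shows that a fidelity can be reached in a given time, but it cannot exclude a better strategy that it never visited.

The study of \textit{Quantum Moves 2} by Jensen \textit{et al.}~\cite{jensen} shows how much this matters. Their central result is that optimized player seeds are roughly optimal, meaning that they are about as good as the best of the methods tested. In the level \textit{Bring Home Water} they found two families of solutions, the front-swing and the back-swing. The infidelities are fitted by exponentials with slopes of $50.11$ and $117.27$ decades per millisecond, and gradient ascent from uniform random seeds misses the better family. The fits were extrapolated to $F=0.99999$. Whether the exponential law persists, and whether a steeper one exists, was left open.

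Other work has mostly treated the speed limit at a fixed fidelity. Sels~\cite{sels} gave an essentially classical estimate for an earlier version of the level, and Gr\o nlund~\cite{gronlund} compared further algorithms. Lam \textit{et al.}~\cite{lam} measured a transport speed limit in a lattice, and Cicali \textit{et al.}~\cite{cicali} optimized transfers between tweezers. Most recently, Turner~\cite{turner} bracketed the duration of a tweezer handoff within a factor of about two, using an optimized design and a force bound. Such a force bound stays finite as $F\to1$. Control times can also be certified numerically by a hierarchy of relaxations~\cite{naceur}. On the constructive side, smooth adiabatic switching gives stretched-exponential errors~\cite{nenciu,elgart}, and ramps of finite duration have spectra that decay at best exponentially up to logarithmic corrections~\cite{finzgar}. To our knowledge, no earlier work determines the optimal exponent or proves that it is finite.

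\medskip
In this paper we compare strategies with the optimum over all controls. We ask two questions:
\begin{itemize}
\item[Q1:] Is the exponential trade-off a limit imposed by the Schr\"odinger equation, or could a better search overcome it?
\item[Q2:] What is the best exponent, and can one bounded Gaussian tweezer reach it?
\end{itemize}
We answer Q1 for the problem of Ref.~\cite{jensen} on the real line. We answer Q2 for the same Hamiltonian and control bounds, with slightly modified initial and target states.

\section{Quantum Optimal Control}

A control $u=\{u_1(t),u_2(t)\}$ of duration $T$ maps $\psi_0$ to a final state with fidelity $F=|\langle\tgt|\psi(T)\rangle|^2$. Let $F^*(T)$ be the supremum of $F$ over all measurable controls within the bounds. The quantum speed limit is
\begin{equation}
T^F_{\rm QSL}=\inf\{T:F^*(T)\ge F\}.
\end{equation}
The supremum does not change if we require smooth controls with prescribed end values. Indeed, by Duhamel's formula a change $\delta V$ of the potential moves the final state by at most $\int\|\delta V\|_\infty\,dt$. We impose no bandwidth limit.

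Throughout, $C$ and $c$ are positive constants that may change from line to line. They never depend on $T$ or on the control, and $T$ is assumed large.

\section{Overview of Bring Home Water}

We use the units of Ref.~\cite{jensen}, in which $\hbar=m=1$ and the unit of time is $0.38731$~ms. With $K=-\frac12\partial_x^2$ and $G(x)=e^{-8x^2}$, the dynamics is
\begin{equation}
i\partial_t\psi=\big[K-130\,G(x-1)+u_2(t)\,G(x-u_1(t))\big]\psi,\qquad |u_1|\le2,\quad -150\le u_2\le0 .
\end{equation}

Rapid motion of the tweezer produces time-averaged potentials, known as painted potentials in experiments~\cite{henderson} and as relaxed controls in control theory~\cite{warga}. For a measure $\mu\ge0$ on $[-2,2]$ of mass at most $150$, put
\begin{equation}
V[\mu](x)=-130\,G(x-1)-\int G(x-y)\,d\mu(y).
\end{equation}
Allowing continuous paths $t\mapsto\mu_t$ does not increase $F^*$. To see this, approximate $V[\mu_t]$ uniformly by potentials that are piecewise constant in time and have finitely many atoms. On each time interval the Hamiltonian is then a convex combination of admissible Hamiltonians with a common domain. By Trotter's formula, cycling through these quickly reproduces the evolution to any accuracy.

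We consider two choices of initial and target state.
\begin{itemize}
\item[] \textit{Game endpoints:} $\psi_0$ and $\tgt$ are the ground states of $K-130\,G(x-1)$ and $K-130\,G(x+1)$.
\item[] \textit{Resting endpoints:} $\psi_0$ and $\tgt$ are the ground states of $K+V[\mu_0]$ and $K+V[\mu_1]$. Here $\mu_0\le\mu_1$, $\mu_0\ne\mu_1$, the mass of $\mu_1$ is below $150$, and $\mu_0\ge b\,1_{[0,1]}dy$ for some $b>0$.
\end{itemize}
The main example of the second kind is $\mu_0=b\,1_{[0,1]}dy$ and $\mu_1=\mu_0+d\,\delta_{-1}$, with $b$ arbitrarily small and $d$ slightly above $130$. These states differ from the game endpoints through the background $b$, the detuning $d-130$, and the small overlap of the two wells.

In both cases let $-\Delta$ be the energy of $\psi_0$. For the game,
\begin{equation}\label{eq:delta}
108.67\le\Delta\le109.11 .
\end{equation}
For the left inequality, a Gaussian trial state of variance $1/80$ has energy $10-130/\sqrt{1.2}$. For the right one, $G(x)\le\cosh^{-2}(\sqrt8\,x)$, and the P\"oschl--Teller well $-130\cosh^{-2}(\sqrt8\,x)$ has ground energy $-(\sqrt{131}-1)^2$. The background in the example raises $\Delta$ by at most $b$.

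\section{Control Strategy}
\label{sec:strategy}

Both results rest on the tail of the wave function, which lies outside the reach of the tweezer. A transfer must change this tail, and changing it in finite time emits free waves. Our strategy makes this emission as small as possible. It has three components.
\begin{itemize}
\item[] \textit{Slow ramp:} The trap is changed during a small fraction of the available time. A superadiabatic expansion~\cite{nenciu} gives an approximate solution with error $e^{-cT/\ln T}$.
\item[] \textit{Tail filter:} The approximate solution is convolved in time with a kernel that passes energies below $-\Delta$ and blocks positive energies. Window functions are a familiar tool in pulse design~\cite{martinis}. Here the window is one-sided in energy and acts on the wave function.
\item[] \textit{Local correction:} The filtered wave function violates the Schr\"odinger equation by a small term localized near the traps. We remove this term by an iteration that adjusts the tweezer. Each step uses up two time derivatives, in the spirit of Nash--Moser~\cite{beauchard} and flatness~\cite{martin} methods.
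\end{itemize}

\section{Bring Home Water}

In this section we state and prove the two main results. Technical details are in Appendices~\ref{app:filter}--\ref{app:corr}.

\begin{theorem}\label{thm:lower}
For game endpoints and for resting endpoints there are $C$ and $T_0$ such that
\begin{equation}
1-F^*(T)\ge\exp\Big(-\frac\pi2\Delta T-C\sqrt T\Big),\qquad T\ge T_0 .
\end{equation}
The bound holds even if the control may be any real potential with $|V(x,t)|\le280\,G((|x|-2)_+)$.
\end{theorem}

Since $\psi_0$ can be held at rest, $F^*$ is nondecreasing. Hence $F^*(T)<1$ at every duration.

\begin{theorem}\label{thm:upper}
For resting endpoints,
\begin{equation}
\lim_{T\to\infty}\frac1T\ln\frac1{1-F^*(T)}=\frac\pi2\Delta,
\qquad\text{and so}\qquad
T^F_{\rm QSL}\sim\frac{2}{\pi\Delta}\ln\frac1{1-F}\quad(F\to1).
\end{equation}
The same holds without the background, for instance with $\mu_0=0$, if the bound $u_2\le0$ is loosened to $u_2\le b'$ for any $b'\in(0,150]$.
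\end{theorem}

Table~\ref{tab} compares these results with the fits, using Eq.~\eqref{eq:delta}. The optimal exponent is about $1.63$ times the back-swing slope.

\begin{table}[h]
\begin{tabular}{l|ccc}
 & Decades per ms & Time per decade & Status\\ \hline
Front-swing~\cite{jensen} & $50.11$ & $20.0\ \mu$s & fit over a finite range\\
Back-swing~\cite{jensen} & $117.27$ & $8.5\ \mu$s & fit over a finite range\\
Any control, game endpoints & $\le192.2$ & $\ge5.2\ \mu$s & proved, $T\to\infty$\\
Optimum, resting endpoints (small $b$) & $191.4$ to $192.2$ & $5.2\ \mu$s & proved, $T\to\infty$
\end{tabular}
\caption{Rate of decrease of the infidelity.}
\label{tab}
\end{table}

\subsection{Speed Limit -- Analytic Continuation}

Here we prove Theorem~\ref{thm:lower}. Write $\psi_1=\tgt$, and let $\psi_j>0$ be the ground state of $K+V_j$ with energy $-\kappa_j^2/2$. Put $\kappa=\kappa_0=\sqrt{2\Delta}$. With $\hat\psi(k)=\int e^{-ikx}\psi\,dx$, we have
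\begin{equation}
\hat\psi_j(k)=-\frac{2\,\widehat{V_j\psi_j}(k)}{k^2+\kappa_j^2},\qquad
a_j:=\lim_{x\to\infty}e^{\kappa_jx}\psi_j(x)=-\frac1{\kappa_j}\int e^{\kappa_jx}V_j\psi_j\,dx>0 .
\end{equation}
For resting endpoints, $\kappa_1>\kappa$. For game endpoints, $\kappa_1=\kappa$ and $a_0=e^{2\kappa}a_1$.

Let time run over $[-T/2,T/2]$, and write the final state as $\gamma\psi_1+\psi_\perp$, so that $|\gamma|\le1$ and $\|\psi_\perp\|^2=1-F$. Duhamel's formula gives
\begin{equation}\label{eq:duh}
e^{ik^2T/4}\hat\psi_\perp=-\frac{2e^{-ik^2T/4}\,\widehat{V_0\psi_0}}{k^2+\kappa^2}
+\frac{2\gamma e^{ik^2T/4}\,\widehat{V_1\psi_1}}{k^2+\kappa_1^2}
-i\int_{-T/2}^{T/2}e^{ik^2t/2}\,\widehat{V\psi}(k,t)\,dt .
\end{equation}
Let $f(k)$ be the right side with all three potentials set to zero for $|x|>\Lambda:=2+\sqrt{\Delta T/8}$. The discarded parts are at most $280e^{-\Delta T}$, so
\begin{equation}\label{eq:f}
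\|f\|_{L^2(\mathbb R)}\le\sqrt{2\pi(1-F)}+CTe^{-\Delta T}.
\end{equation}

Let $B(k)$ be the product of $(k-i\kappa_j)/(k+i\kappa_j)$ over the distinct $\kappa_j$. Then
\[
P(k)=e^{i(k-i\kappa)\Lambda}B(k)f(k)
\]
is holomorphic for $\im k\ge0$. By Cauchy--Schwarz, each truncated transform at $\im k=y\ge0$ is at most $C\max(1,e^{(y-\kappa)\Lambda})$. Therefore
\begin{equation}\label{eq:P}
|P(k)|\le CTe^{\kappa\Lambda+T|\im k^2|/4},\qquad |P(iy)|\le CT\ \ (y\ge\kappa),\qquad |P|=e^{\kappa\Lambda}|f|\ \text{ on }\mathbb R .
\end{equation}
At $k=i\kappa$ the factor $B$ vanishes, and only the terms of Eq.~\eqref{eq:duh} with a pole there survive. As $\Lambda\to\infty$, their numerators are fixed multiples of $a_0$ and, if $\kappa_1=\kappa$, of $\gamma a_1$, up to phases. Since $a_0>|\gamma|a_1$ with a uniform margin in the latter case, we get $|P(i\kappa)|\ge c$ for every control.

Set $\alpha=T^{-1/4}$ and $q=\kappa/\cos\alpha$. Let $\mathcal D$ be the upper half-plane with the slit $i[q,\infty)$ removed. The map $k=iq\sin\zeta$ takes the strip $0<\re\zeta<\pi/2$ conformally onto $\mathcal D$. Define
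\begin{equation}
Z(k)=\frac{q^2}8(\sin2\zeta+2\zeta-\pi).
\end{equation}
For $\zeta=\zeta_1+i\zeta_2$,
\[
\re Z=\frac{q^2}8(\sin2\zeta_1\cosh2\zeta_2+2\zeta_1-\pi),\qquad
\frac{|\im k^2|}4=\frac{q^2}8\sin2\zeta_1\,|\sinh2\zeta_2| .
\]
So $\re Z=0$ on the slit, $\re Z=-\pi q^2/8$ on $\mathbb R$, and $Pe^{-TZ}$ is bounded on $\mathcal D$.

The bounded subharmonic function $|Pe^{-TZ}|^2$ is at most its boundary average with respect to harmonic measure~\cite{ransford}. Seen from $i\kappa$, the harmonic measure of $\mathcal D$ on $\mathbb R$ is dominated by that of the half-plane, whose density is at most $1/\pi\kappa$. With Eq.~\eqref{eq:P} this gives
\begin{equation}
|P(i\kappa)|^2e^{-2TZ(i\kappa)}\le CT^2+\frac1{\pi\kappa}\,e^{\pi q^2T/4+2\kappa\Lambda}\,\|f\|^2_{L^2(\mathbb R)} .
\end{equation}
The point $i\kappa$ corresponds to $\zeta=\pi/2-\alpha$, where $Z=q^2(\sin2\alpha-2\alpha)/8\le-c\alpha^3$. The left side is thus at least $c\exp(cT^{1/4})$, which dominates $CT^2$. Finally, $\pi q^2T/4+2\kappa\Lambda=\pi\Delta T/2+O(\sqrt T)$. Hence $\|f\|^2\ge\exp(-\pi\Delta T/2-C\sqrt T)$. The last term of Eq.~\eqref{eq:f} is negligible in comparison, and the theorem follows. \hfill$\square$

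\subsection{Optimal Strategy -- Tail Filtering}

Here we prove Theorem~\ref{thm:upper}. Fix $\eta\in(0,1/4)$, on which constants may now depend, and put
\begin{equation}
\ell=\eta T,\qquad I=[-T/2-2\ell,\ T/2+2\ell],\qquad N=2\lceil2\Delta T\rceil,\qquad
\varepsilon_T=\exp\Big[-\frac\pi4\Delta T+C_0\eta\ln(1/\eta)\,T\Big].
\end{equation}
The constant $C_0$ depends only on $\Delta$ and is fixed in Appendix~\ref{app:filter}. The control will act during $I$.

Let $\Theta$ be the smooth step of Appendix~\ref{app:ref}, which rises from $0$ to $1$ on $[0,\ell]$, and let $\Xi(t)=\Theta(t+\ell)$. The slow ramp is $V(t)=V[\mu_t]$ with $\mu_t=\mu_0+\Theta(t)(\mu_1-\mu_0)$. Its ground state $\phi(t)>0$ has energy $E(t)\le-\Delta$. Define
\begin{equation}
A=K+V(t)-E(t),\qquad L=i\partial_t-A,\qquad\theta(t)=\int_0^tE .
\end{equation}
Then $e^{-i\theta}f$ solves the Schr\"odinger equation with potential $V+v$ exactly when $Lf=vf$.

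To measure localization in space, let $X^k$ have the norm $\|\mathcal N^{k/2}e^{4x^2}f\|_{L^2}$, where $\mathcal N=-\partial_x^2+64x^2$. Write $X=X^0$. Since $H^1\subset L^\infty$,
\begin{equation}\label{eq:prod}
\|vf\|_X\le C\|v\|_{X^1}\|f\|_{L^2}.
\end{equation}
To measure smoothness in time, for $f$ with values in a Banach space $\mathcal B$ let
\begin{equation}
\|f\|_{\tau,M;\mathcal B}=\sum_{j=0}^M\frac{\tau^j}{j!}\sup_t\|\partial_t^jf(t)\|_{\mathcal B}.
\end{equation}
These norms are submultiplicative by Leibniz's rule. We drop $\tau$ or $\mathcal B$ when it is clear.

Let $\chi_1,\chi_2$ solve $A\chi=0$ with $(\chi,\partial_x\chi)=(1,0)$ and $(0,1)$ at $x=0$. Let $e_1,e_2$ be the linear combinations of $G\chi_1,G\chi_2$ with $\int\chi_je_k\,dx=\delta_{jk}$.

The first lemma provides the filtered trajectory $\Psi$. It also provides two auxiliary trajectories, needed because a localized correction must satisfy two moment conditions.

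\begin{lemma}\label{lem:ref}
There are $\tau$ of order $T/\ln T$, a number $\delta_T=e^{-cT/\ln T}$, and smooth $L^2$-valued functions $\Psi,Y_1,Y_2$ with
\[
L\Psi=s_0+o_0,\qquad LY_k=i\Xi'e_k+s_k+o_k,
\]
such that:
\begin{itemize}
\item[(a)] Each $s_j$ vanishes outside $I$, $\|s_j\|_{N;X}\le\delta_T$, and $\sup_t\|o_j\|_{L^2}\le C\varepsilon_T$.
\item[(b)] $\|\Psi-\phi\|_{N;L^2}\le C/T$ and $\|Y_k\|_{N;L^2}\le C$. For $t\le0$, $\|\im\Psi(t)\|_{L^2}\le\delta_T$.
\item[(c)] At the start of $I$, $\Psi=(1+o(1))\psi_0$ and $Y_k=0$. At the end of $I$, each of the three functions is within $C\varepsilon_T$ of a multiple of $\tgt$.
\end{itemize}
\end{lemma}

The second lemma approximately inverts the linearized problem. For a function $w$, a vector $\lambda\in\mathbb R^2$ and a real potential $v$, set
\begin{equation}
\mathcal L(w,\lambda,v)=Lw+\sum_k\lambda_k(i\Xi'e_k+s_k)-v\Psi .
\end{equation}

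\begin{lemma}\label{lem:corr}
Let $2\le M\le N$, and let $s$ be smooth, $X$-valued and zero outside $I$. There are $w$, $\lambda$ and $v=G*\beta$, with $w$ and $\beta$ zero outside $I$ and $\beta(\cdot,t)$ real and supported in $[0,1]$, such that
\begin{gather*}
\|\mathcal L(w,\lambda,v)-s\|_{M-2;X}\le\tfrac14\|s\|_{M;X},\\
\|w\|_{M-2;X}+|\lambda|+\|v\|_{M-2;X^1}\le CT\|s\|_{M;X},\qquad
\sup|\beta|\le e^{C\sqrt T\ln T}\|s\|_{M;X}.
\end{gather*}
\end{lemma}

We now combine the lemmas. For a triple $\xi=(w,\lambda,v)$, put $f=\Psi+\sum_k\lambda_kY_k+w$. Then
\begin{equation}
(L-v)f=\rho(\xi)+o_0+\sum_k\lambda_ko_k,\qquad
\rho(\xi)=s_0+\mathcal L\xi-v\Big(w+\sum_k\lambda_kY_k\Big).
\end{equation}
Start from $\xi_0=0$. Obtain $\xi_{j+1}$ by adding to $\xi_j$ the triple that Lemma~\ref{lem:corr} gives for $s=-\rho(\xi_j)$ and $M=N-2j$. We claim that
\[
\|\rho(\xi_j)\|_{N-2j;X}\le2^{-j}\delta_T .
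\]
This holds for $j=0$. If it holds up to $j$, then the triples have size at most $CT\delta_T$. By Eq.~\eqref{eq:prod}, the next step changes the bilinear term of $\rho$ by at most $CT^2\delta_T\cdot2^{-j}\delta_T$. The linear part leaves at most $\frac14\,2^{-j}\delta_T$. This proves the claim for $j+1$.

Stop at $j=N/2$. Since $2^{-N/2}\le\varepsilon_T$, we then have $\sup_t\|(L-v)f\|_{L^2}\le C\varepsilon_T$. The total weight satisfies
\[
\sup|\beta|\le2e^{C\sqrt T\ln T}\delta_T\to0 .
\]
So $V+v=V[\mu_t-\beta\,dy]$ is an admissible averaged potential, because $\mu_t\ge b\,1_{[0,1]}dy$ and the mass of $\mu_1$ is below $150$. Without the background, the negative part of $\mu_t-\beta\,dy$ has mass $o(1)$. The potential is then a convex combination of settings with $-150\le u_2\le b'$.

The function $f$ is smooth in time with values in $L^2$, and $Lf$ is continuous, so Duhamel's formula applies. By Lemma~\ref{lem:ref}(c), the true evolution of $\psi_0$ under $V+v$ ends within $CT\varepsilon_T$ of a multiple of $\tgt$. Thus
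\begin{equation}
1-F^*\big((1+4\eta)T\big)\le CT^2\varepsilon_T^2 .
\end{equation}
Letting $T\to\infty$ and then $\eta\to0$ shows that the exponent is at least $\pi\Delta/2$. Theorem~\ref{thm:lower} gives the reverse inequality, and its proof does not use the background. \hfill$\square$

\section{Discussion and Outlook}

We return to the two questions of the introduction. For Q1, the exponential trade-off observed in Ref.~\cite{jensen} cannot be overcome. No seeding strategy, optimizer or beam shape within the stated envelope can sustain more than $192.2$ decades per millisecond. In particular, the speed limit diverges at least logarithmically as $F\to1$.

For Q2, the optimal exponent for resting endpoints is $\pi\Delta/2\hbar$, and one Gaussian tweezer reaches it. The exponent depends only on the binding energy of the initial state. It does not depend on the transfer distance, on the spacing of the trap levels, or on the maximal depth of the movable tweezer.

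These results have clear limits. They are asymptotic, and we have not evaluated the constants. For the linear ramp used here the constants are very large, because the ramp passes through a narrow avoided crossing. We therefore do not improve the numerical value $T^{0.99}_{\rm QSL}\approx0.0973$~ms of Ref.~\cite{jensen}. Table~\ref{tab} compares fits over a finite range with limits for $T\to\infty$. We also work on the real line, whereas simulations use a finite grid. Three further questions follow:
\begin{itemize}
\item[Q3:] What is the exponent for the unmodified game endpoints? We have proved only that it is at most $\pi\Delta/2$. It could be smaller, since the target is then not exactly stationary and there is no background to subtract from.
\item[Q4:] Does the exponent survive a bandwidth limit, and at what fidelity do filtered trajectories become useful seeds?
\item[Q5:] What is the corresponding law for \textit{Splitting} and \textit{Shake Up}? Their confining potentials and nonlinear dynamics fall outside our argument.
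\end{itemize}

\appendix

\section{Filter}
\label{app:filter}

Put $m=\eta T$, $\nu=(1-\eta)\Delta T/4$ and $p(s)=(1+s)^{m+i\nu}(1-s)^{m-i\nu}$. Define
\begin{equation}
h(\mathcal E)=\frac i{2\pi}\int_{-1}^1p(s)\,e^{i\mathcal ETs/2}\,\frac{ds}s,
\end{equation}
where the path passes above $0$. With $D=i\partial_t$, the operator that multiplies $e^{-i\mathcal Et}$ by $h(\mathcal E)$ is
\[
h(D)u(t)=\tfrac12u(t)+\frac i{2\pi}\,\mathrm{p.v.}\!\int_{-1}^1p(s)\,u(t-Ts/2)\,\frac{ds}s .
\]
It involves only times within $T/2$ of $t$. On $[-1,1]$ we have $|p|\le1$ and $|p'|\le CT$, so
\begin{equation}\label{eq:h0}
\sup\|h(D)u\|\le CT\sup(\|u\|+\|u'\|),\qquad|h(\mathcal E)|\le CT(1+|\mathcal E|).
\end{equation}
We claim that
\begin{equation}\label{eq:h}
|h(\mathcal E)|\le\varepsilon_T\quad(\mathcal E\ge0),\qquad
|h(\mathcal E)-1|\le e^{-cT}\quad\big(\mathcal E\le\mathcal E_*:=-(1-\eta/2)\Delta\big).
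\end{equation}
Both bounds use $|p(s)|=|1-s^2|^m\exp\big(-\nu\arg\frac{1+s}{1-s}\big)$.

For $\mathcal E\ge0$, move the path to the circular arc through $-1$, $i/\eta$ and $1$. On this arc the argument equals $2\arctan(1/\eta)\ge\pi-2\eta$. Also $1\le|s|\le1/\eta$ and $|e^{i\mathcal ETs/2}|\le1$. Hence $|h|\le C(1+\eta^{-2})^me^{-\nu(\pi-2\eta)}$, which is at most $\varepsilon_T$ for a suitable $C_0$.

For $\mathcal E\le\mathcal E_*$, move the path to $s=r-i\vartheta(1-r^2)$, where $-1\le r\le1$ and $\vartheta=\eta/\Delta$. The pole contributes $1$. On the new path, $|s|\ge c$ and
\[
1+s=(1+r)\big(1-i\vartheta(1-r)\big),\qquad1-s=(1-r)\big(1+i\vartheta(1+r)\big).
\]
So $|1-s^2|\le(1-r^2)(1+2\vartheta^2)$, and the argument is at least $-2\vartheta$. With $\nu_*=|\mathcal E_*|T/2=2\nu+\eta\Delta T/4$,
\[
|p(s)e^{i\mathcal ETs/2}|\le\exp\big[-(m-\nu_*\vartheta)r^2+2m\vartheta^2-(\nu_*-2\nu)\vartheta\big]
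\le\exp\big[-\eta\vartheta(\Delta/4-2\vartheta)T\big].
\]
This proves Eq.~\eqref{eq:h}.

\section{Reference Trajectories}
\label{app:ref}

This appendix proves Lemma~\ref{lem:ref}.

\subsection{Norms and Switching Function}

The definition of the norms gives, for $0<a<\tau$,
\begin{equation}\label{eq:norms}
\|f'\|_{\tau,M-1}\le\frac M\tau\|f\|_{\tau,M},\qquad
\|f'\|_{\tau-a,M-1}\le\frac1a\|f\|_{\tau,M},\qquad
\|f\|_{\tau,M}\le\sup\|f\|+\tau\|f'\|_{\tau,M-1}.
\end{equation}
The Landau--Kolmogorov inequality on $\mathbb R$~\cite{kolmogorov} implies $\sup\|f^{(j)}\|\le2(\sup\|f\|\sup\|f^{(2j)}\|)^{1/2}$. It extends to vector-valued $f$ by applying linear functionals. Since $(2j)!\le4^jj!^2$, summing over $j$ gives
\begin{equation}\label{eq:LK}
\|f\|_{\tau,N}\le4\big(\sup\|f\|\cdot\|f\|_{4\tau,2N}\big)^{1/2}.
\end{equation}

We build $\Theta$ by repeated convolution, as in Ref.~\cite{hormander}. Let $\tau_0=\ell/[16(1+\ln4N)]$. Let $\Theta'$ be the convolution of the following probability densities: a smooth one on $[0,\ell/4]$, two uniform ones on $[0,\ell/4]$, and uniform ones on $[0,4\tau_0/j]$ for $j=1,\dots,4N$. Its support lies in $[0,\ell]$. Differentiating a uniform factor of width $a$ gives a measure of total variation $2/a$. Hence $|\Theta^{(j+1)}|\le(4/\ell)\,j!\,(2\tau_0)^{-j}$ for $j\le4N$. One more derivative costs $8/\ell$, so
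\begin{equation}\label{eq:theta}
\|\Theta'\|_{\tau_0,4N}\le C/T,\qquad\|\Theta''\|_{\tau_0,4N}\le C/T^2 .
\end{equation}

Let $\mathcal F(\sigma)$ be holomorphic and bounded on a fixed complex neighborhood of $[0,1]$. Since $\tau_0/T\to0$, Cauchy's estimates and the chain rule give
\begin{equation}\label{eq:comp}
\|\mathcal F(\Theta)\|_{\tau_0,4N}\le C\sup\|\mathcal F\|.
\end{equation}
By Eq.~\eqref{eq:theta}, the first two time derivatives of $\mathcal F(\Theta)$ obey the same bound with extra factors $1/T$ and $1/T^2$.

The ground state is simple and isolated for every value $\sigma\in[0,1]$ of $\Theta$. Analytic perturbation theory~\cite{kato} therefore makes Eq.~\eqref{eq:comp} applicable to $E$, to $\phi$, and to the reduced resolvent $S$. Here $S$ inverts $A$ on $\phi^\perp$ and annihilates $\phi$. The bound also applies to $e_k$ (Appendix~\ref{app:corr}) and to $V$ as an operator from $L^2$ to $X$.

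\subsection{Slow Ramp}

Let $g$ be supported in $[t_0,\ell]$, with $t_0=0$ or $t_0=-\ell$. Put $\gamma=-i\int_{-\infty}^t\langle\phi|g\rangle$. Using $\langle\phi|\partial_t\phi\rangle=0$, a direct calculation gives
\begin{equation}
L\big(-Sg+\gamma\phi+i\gamma S\partial_t\phi\big)=g-g_1,\qquad g_1=\partial_t\big(iSg+\gamma S\partial_t\phi\big).
\end{equation}
The new source $g_1$ is again supported in $[t_0,\ell]$. We have $\|\gamma\|\le CT\|g\|$ and $\|S\partial_t\phi\|\le C/T$, so the last bracket has norm at most $C_1\|g\|$. By Eq.~\eqref{eq:norms}, $\|g_1\|\le\frac12\|g\|$ if we lower $\tau$ by $2C_1$ and the order by one.

Repeat this $\lfloor\tau_0/4C_1\rfloor$ times and add the results. We obtain $f_g$ with $Lf_g=g+r$, where $r$ is supported in $[t_0,\ell]$ and
\begin{equation}
\|f_g\|_{\tau_0/2,3N}\le CT\|g\|_{\tau_0,4N},\qquad\|r\|_{\tau_0/2,3N}\le Ce^{-c\tau_0}\|g\|_{\tau_0,4N}.
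\end{equation}
The function $f_g$ vanishes for $t\le t_0$ and is a constant multiple of $\tgt$ for $t\ge\ell$.

Since $L(\phi+iS\partial_t\phi)=-\partial_t(S\partial_t\phi)$, we define
\[
\Phi_0=\phi+iS\partial_t\phi+f_{\partial_t(S\partial_t\phi)},\qquad\Phi_k=f_{i\Xi'e_k}\quad(k=1,2).
\]
Then $\|\Phi_0-\phi\|\le C/T$, $\|\Phi_k\|\le C$, and $\Phi_0=\psi_0$ for $t\le0$. Each of the three functions satisfies $Lf=g+r$ with $\|r\|\le e^{-c\tau_0}$, where $g=0$ for $\Phi_0$ and $g=i\Xi'e_k$ for $\Phi_k$.

\subsection{Filtering}

Let $f$ be one of these three functions. A tilde denotes multiplication by $e^{-i\theta}$. Define
\begin{equation}
z(t)=i\int_{-\infty}^te^{-iK(t-t')}\tilde r(t')\,dt',\qquad f^\sharp=e^{i\theta}h(D)(\tilde f+z),\qquad Q=Vf+g .
\end{equation}
Then $(D-K)(\tilde f+z)=\tilde Q$. Since $h(D)$ commutes with $D-K$,
\begin{equation}\label{eq:res}
Lf^\sharp=g+\varrho,\qquad\varrho=e^{i\theta}(h(D)-1)\tilde Q-V(f^\sharp-f).
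\end{equation}
The purpose of $z$ is that the residual $\varrho$ now takes values in $X$, which $r$ need not do.

We first show that
\begin{equation}\label{eq:sup}
\sup_t\|f^\sharp-f\|_{L^2}+\sup_t\|\varrho\|_X\le e^{-c\tau_0}.
\end{equation}
The term $h(D)z$ obeys this bound by Eq.~\eqref{eq:h0}. It remains to bound $(h(D)-1)\tilde u$, for $u=f$ in $L^2$ and for $u=Q$ in $X$.

For $|t|\ge T$, the filter sees a single frequency at or below $-\Delta$, and Eq.~\eqref{eq:h} applies. For $|t|\le T$, we may multiply $u$ by $\Theta(2T+t)\Theta(2T-t)$. Then
\[
\|(h(D)-1)\tilde u\|\le\frac1{2\pi}\int|h(\mathcal E)-1|\,\|J(\mathcal E)\|\,d\mathcal E,\qquad
J(\mathcal E)=\int e^{i(\mathcal Et-\theta)}u\,dt .
\]
For $\mathcal E\le\mathcal E_*$, use Eq.~\eqref{eq:h} and $\|J\|\le CT/(1+\mathcal E^2)$.

For $\mathcal E\ge\mathcal E_*$, Eq.~\eqref{eq:comp} shows that $1/(\mathcal E-E(t))$ has norm at most $C/(1+|\mathcal E|)$. Integration by parts replaces $u$ by $i\partial_t[u/(\mathcal E-E)]$. This divides the norm by $2+2|\mathcal E|$ if $\tau$ is lowered by a constant. After $j=\lfloor c\tau_0\rfloor$ steps, $\|J\|\le CT(2+2|\mathcal E|)^{-j}$. With Eq.~\eqref{eq:h0}, this proves Eq.~\eqref{eq:sup}.

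Next we bound the derivatives. Let $1\le\tau\le\tau_0/8$. By the chain rule,
\[
\|e^{\pm i\theta}\|_{4\tau,3N}\le\exp\big(4\tau\|E\|_{\tau_0,4N}\big)\le e^{C\tau}.
\]
Time derivatives commute with $h(D)$ and with the convolution that defines $z$. By Eqs.~\eqref{eq:h0} and \eqref{eq:norms}, the $(4\tau,2N)$ norms of $f^\sharp-f$ and $\varrho$ are therefore at most $CT^3e^{C\tau}$, with $C$ independent of $\tau$. Choose $\tau$ to be a sufficiently small fixed multiple of $\tau_0$. Then Eqs.~\eqref{eq:LK} and \eqref{eq:sup} give
\begin{equation}\label{eq:small}
\|f^\sharp-f\|_{\tau,N;L^2}+\|\varrho\|_{\tau,N;X}\le e^{-c\tau_0}.
\end{equation}

Finally we examine the ends of $I$. For $t\le-T/2-\ell$, we have $f^\sharp=h(-\Delta)f$ and $\varrho=0$. For $t\ge T/2+\ell$, the function $z$ evolves freely throughout the range of the filter, so
\[
f^\sharp=h(E(\ell))f+e^{i\theta}h(K)z,\qquad\varrho=-Ve^{i\theta}h(K)z .
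\]
Because $K\ge0$, Eq.~\eqref{eq:h} gives $\|h(K)\|\le\varepsilon_T$.

Set $\Psi=\Phi_0^\sharp$ and $Y_k=\Phi_k^\sharp$. Split each residual as $\varrho=s+o$, where $s=\Theta(T/2+2\ell+t)\,\Theta(T/2+2\ell-t)\,\varrho$. Statements (a)--(c) follow from Eq.~\eqref{eq:small} and the formulas at the ends. \hfill$\square$

\section{Local Correction}
\label{app:corr}

This appendix proves Lemma~\ref{lem:corr}.

\subsection{Static Inverse}

The functions $e^{4x^2}G^{(j)}$ are eigenfunctions of $\mathcal N$ with eigenvalues $16j+8$. So the derivatives $G^{(j)}$ form an orthogonal basis of every $X^k$, and $\|G^{(j)}\|_X^2=16^jj!\sqrt{\pi/8}$.

On a fixed complex neighborhood of $\sigma\in[0,1]$, the functions $\chi_j$ and $1/\phi$ are holomorphic in $\sigma$. Each of their $x$-derivatives is bounded by $Ce^{C|x|}$. For $\chi_j$ this follows from Gr\"onwall's inequality. For $1/\phi$, note that $\phi$ is positive for real $\sigma$. At either end it is a nonzero multiple of the Jost solution, which is holomorphic in $\sigma$ and uniformly asymptotic to an exponential.

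The Gram matrix $\int G\chi_j\chi_k$ is positive definite for real $\sigma$, and hence invertible nearby. Consequently $e_k$ and $Ae_k/\phi$ are bounded holomorphic functions with values in $X^4$. Multiplication by $\phi$ is bounded on $X$ and $X^2$, and by duality on $X^{-2}$.

For $k=0,2$, we claim that
\begin{equation}\label{eq:iso}
(w,c_1,c_2)\mapsto Aw+c_1e_1+c_2e_2\quad\text{is an isomorphism }X^k\times\mathbb C^2\to X^{k-2}.
\end{equation}
The operator $K$ shifts the normalized basis of $X$ by two places, with weights comparable to $j+1$. As a map $X^k\to X^{k-2}$ it is thus injective, with closed range of codimension two. The term $V-E$ is compact between these spaces, so $A$ has Fredholm index $-2$.

A nonzero solution of $Aw=0$ satisfies $|w|+|\partial_xw|\ge ce^{-C|x|}$. Its $L^2$ norm on a unit interval controls these values, so it cannot lie in $X$. Hence $A$ is injective. Its range is then exactly the joint kernel of the two functionals $\int\chi_j(\cdot)\,dx$, which proves the claim.

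The inverse of \eqref{eq:iso} is holomorphic in $\sigma$, so Eq.~\eqref{eq:comp} applies to it. For real $\sigma$ it preserves real functions.

We also use $\|x^2f\|\le C\|\mathcal Nf\|$ and its dual. They give
\begin{equation}\label{eq:far}
\|1_{|x|>R}f\|_{X^{k-2}}\le CR^{-2}\|f\|_{X^k},\qquad k=0,2 .
\end{equation}

\subsection{Synthesis with the Tweezer}

Let $n=\lceil\sqrt T\rceil$, and let $\Pi_0$ be the orthogonal projection in $X$ onto the span of $G,\dots,G^{(n-1)}$. Let $\omega$ be the $(n+1)$-fold convolution of the uniform density on $[0,T^{-2}/(n+1)]$. Put $\Pi f=\omega*\Pi_0f$. If $\Pi_0f=\sum c_jG^{(j)}$, then
\begin{equation}\label{eq:cost}
\Pi f=G*\beta,\qquad\beta=\sum_{j<n}c_j\omega^{(j)},\qquad
\sup|\beta|\le Cn\big(2(n+1)T^2\big)^n\|f\|_X\le e^{C\sqrt T\ln T}\|f\|_X .
\end{equation}
The weight $\beta$ is supported in $[0,1]$.

For $u$ in the range of $\Pi_0$, the basis norms give
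\[
\|\partial_x^lu\|_{X^1}\le4\sqrt{n+l}\,\big(4\sqrt{n+1}\big)^l\sqrt{l!}\,\|u\|_X .
\]
Taylor expansion of $u(x-y)$ for $0\le y\le T^{-2}$ then shows $\|\Pi-\Pi_0\|_{X\to X^1}\le CnT^{-2}\le1/T$. Therefore
\begin{equation}\label{eq:pi}
\|1-\Pi\|_{X^4\to X}\le\frac CT,\qquad
\|1-\Pi\|_{X\to X^{-2}}\le\frac Cn,\qquad
\|\Pi\|_{X\to X^1}\le C\sqrt n,\qquad
\|\Pi\|_{X^1\to X^1}\le C .
\end{equation}

\subsection{Solving the Linearized Problem}

Normalize $\|s\|_{M;X}=1$. By Eq.~\eqref{eq:norms}, a time derivative lowers the order by one and costs a factor of at most $N/\tau\le C\ln T$.

\textit{Step 1: the two moments.} Put $v_k=-\Pi(Ae_k/\phi)$ and
\[
z_k=Le_k-v_k\Psi=i\partial_te_k-\phi\,(1-\Pi)(Ae_k/\phi)-v_k(\Psi-\phi).
\]
By Eqs.~\eqref{eq:prod} and \eqref{eq:pi} and Lemma~\ref{lem:ref}(b), $\|v_k\|_{N;X^1}\le C$ and $\|z_k\|_{N;X}\le C/T$. Define
\[
B_{jk}=\int\chi_j\im z_k\,dx,\qquad m_j=\int\chi_j\im s\,dx .
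\]
Then $\|B\|_N\le C/T$. For $t\le0$ we have $\im z_k=-v_k\im\Psi$, so $|B|\le C\delta_T$ there.

Let $U'=-BU$, with $U=1$ at the start of $I$. Then $U^{\pm1}$ is bounded on $I$, and $U=1+o(1)$ on the support of $\Xi'$. Define the real vectors
\[
\lambda=\Big(\int U^{-1}\Xi'\,dt\Big)^{-1}\int U^{-1}m\,dt,\qquad
\alpha(t)=U(t)\int_{-\infty}^tU^{-1}(m-\lambda\Xi')\,dt' .
\]
Then $\alpha$ vanishes outside $I$, $|\lambda|+\sup|\alpha|\le CT$, and
\begin{equation}\label{eq:ode}
\alpha'+\lambda\Xi'+B\alpha=m .
\end{equation}
This equation gives $\|\alpha'\|_M\le C+C\|\alpha\|_M/T$, while Eq.~\eqref{eq:norms} gives $\|\alpha\|_M\le CT+\tau\|\alpha'\|_M$. Since $\tau/T\to0$, we obtain $\|\alpha\|_M\le CT$ and $\|\alpha'\|_M\le C$. The remaining source
\[
\bar s=s-\sum_k\big[i(\alpha_k'+\lambda_k\Xi')e_k+\alpha_kz_k\big]
\]
has $\|\bar s\|_{M;X}\le C$. By Eq.~\eqref{eq:ode}, $\int\chi_j\im\bar s\,dx=0$.

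\textit{Step 2: the imaginary part.} By \eqref{eq:iso} with $k=2$, there is a real $w_1$ with $Aw_1=-\im\bar s$ and $\|w_1\|_{M;X^2}\le C$. Then
\[
g:=\bar s-L(iw_1)=\re\bar s+\partial_tw_1
\]
is real, and $\|\partial_tw_1\|_{M-1;X^2}\le C\ln T$.

\textit{Step 3: the real part.} Put $R=(\ln T)^{3/4}$. On $|x|\le R$, the multiplier $1/\phi$ has norm at most $Ce^{CR}=T^{o(1)}$. Define $\bar v=-\Pi(1_{|x|\le R}\,g/\phi)$, so that $\|\bar v\|_{M-1;X^1}\le T^{1/4+o(1)}$. We have
\[
g+\bar v\phi=1_{|x|>R}\,g+\phi\,(1-\Pi)(1_{|x|\le R}\,g/\phi).
\]
Apply Eq.~\eqref{eq:far} once to $\re\bar s$ and twice to $\partial_tw_1$, and apply Eq.~\eqref{eq:pi} to the last term. This gives
\[
\|g+\bar v\phi\|_{M-1;X^{-2}}\le C\big(R^{-2}+R^{-4}\ln T+T^{-1/2+o(1)}\big)\le CR^{-2}.
\]
By \eqref{eq:iso} with $k=0$, write $g+\bar v\phi=-Aw_2+\sum_kc_ke_k$, where $\|w_2\|_{M-1;X}+\|c\|_{M-1}\le CR^{-2}$. This equation also shows that $Aw_2$ takes values in $X$.

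Now take $w=\sum_k\alpha_ke_k+iw_1+w_2$ and $v=\sum_k\alpha_kv_k+\bar v$. Both vanish outside $I$, and $v$ is real. Adding the three steps gives
\begin{equation}
\mathcal L(w,\lambda,v)-s=i\partial_tw_2-\sum_kc_ke_k-\bar v(\Psi-\phi)+\sum_k\lambda_ks_k .
\end{equation}
In the norm $\|\cdot\|_{M-2;X}$, the four terms are at most $C(\ln T)^{-1/2}$, $C(\ln T)^{-3/2}$, $T^{-3/4+o(1)}$ and $CT\delta_T$. Their sum is below $1/4$ for large $T$, uniformly in $M$. The bounds on $w$, $\lambda$ and $v$ were obtained above, and the bound on $\beta$ follows from Eq.~\eqref{eq:cost}. \hfill$\square$

\end{document}
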